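# Sharp bounds for Robin eigenvalues of every order on simply connected surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wang bounded the third Robin eigenvalue of a simply connected surface with curvature at most $K$, for total Robin parameter $|\alpha|\le4\pi$. We prove bounds for the $k$-th eigenvalue, for every $k$. In constant curvature $K>0$, their critical two-disk inequality becomes a sharp $(k-1)$-disk inequality. In constant curvature $K\le0$ we prove $A\lambda_k\le4\pi(k-1)+2\alpha$ whenever the right side is nonnegative; this includes Pólya's Neumann inequality for simply connected hyperbolic domains. For $k=3$ we find the sharp bound for all $|\alpha|>4\pi$, and we determine exactly when the one-disk bound of Wang and Wang is sharp.

## 1. Introduction

Throughout, $\Omega$ is a bounded simply connected Lipschitz domain in a complete Riemannian surface, with area $A$, perimeter $L>0$ and Gaussian curvature $K_g$. For real $\beta\in L^\infty(\partial\Omega)$, let $\lambda_1(\Omega;\beta)\le\lambda_2(\Omega;\beta)\le\cdots$ be the eigenvalues of the form $\int_\Omega|\nabla u|^2+\int_{\partial\Omega}\beta|u|^2$ in $L^2(\Omega)$. Put $\alpha=\int_{\partial\Omega}\beta\,ds$.

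Let $\mathcal C(K,A)$ be the class of such domains with area $A$ and $K_g\le K$. Let $D_K(x)$ be the geodesic disk of curvature $K$ and area $x$. Its squared perimeter is $G_K(x)=4\pi x-Kx^2$. We write $\lambda_j[x,a]$ for its eigenvalues with the constant Robin coefficient of total mass $a$. We use the same notation for its first angular and second radial eigenvalues.

### Previous results

**Theorem (Wang–Wang [WW, Theorem 1.1]).** *Let $KA<4\pi$, $\Omega\in\mathcal C(K,A)$ and $|\alpha|\le4\pi$. Outside the wedge $-4\pi<\alpha<-4\pi+KA$, one has the sharp two-disk bound $\lambda_3(\Omega;\alpha/L)<\lambda_2[A/2,\alpha/2]$. Inside the wedge, one has the one-disk bound $\lambda_3(\Omega;\alpha/L)<\lambda_{1,\rm ang}[A,\alpha+2\pi]$, which is sharp if*
$$\alpha\le-2\pi\quad\text{and}\quad\lambda_{1,\rm ang}[A,\alpha+2\pi]\le\lambda_{2,\rm rad}[A,\alpha+2\pi].\tag{1}$$

Sharpness in the rest of the wedge was left open. The theorem extends the planar results [GL, KL] and the Neumann two-disk bound of [LLZ]. For the second eigenvalue see [FL, LL].

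For general $k$, the optimal bounds known to us concern two values of $\alpha$.

- The Hersch–Payne–Schiffer inequality [HPS] says that $\lambda_k\le0$ when $\alpha=-2\pi(k-1)$. It is sharp [GP].
- For planar domains and $\beta=0$, Tang and Wang [TW2] recently proved Pólya's inequality $A\lambda_k<4\pi(k-1)$, $k\ge2$.

### New results

**Theorem 1.** *Let $k\ge1$ and $\alpha_k=\alpha+2\pi(k-1)$. The coefficient $\beta$ may vary and change sign, and the area is unrestricted.*

*(a) Let $K_g\le K$ with $K>0$, and let $l\ge1$ be an integer. Then*
$$\alpha_k\le\frac{l(l+1)}2\int_\Omega K_g\,dA\quad\Longrightarrow\quad\lambda_k(\Omega;\beta)\le l(l+1)K.$$

*(b) If $K_g\equiv K\le0$ and $\alpha_k\ge0$, then*
$$A\,\lambda_k(\Omega;\beta)\le2\alpha_k=4\pi(k-1)+2\alpha.$$

*(c) If $\alpha_k\le0$, then $A\,\lambda_k(\Omega;\beta)\le\alpha_k$ for every metric.*

For $K_g\equiv K>0$ and $l=1$, part (a) reads
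$$\lambda_k\Big(\Omega;\frac{-2\pi(k-1)+KA}{L}\Big)\le2K.\tag{2}$$
The case $k=3$ is the Wang–Wang bound on their critical line $\alpha=-4\pi+KA$. The case $K=0$, $\beta=0$ of (b) is the non-strict form of [TW2] and is not new. To our knowledge, the Robin and hyperbolic cases are new.

**Theorem 2.** *Let $\beta=\alpha/L$ and $k\ge2$.*

*(a) If $0<KA<2\pi(k-1)$, then (2) is sharp among surfaces of constant curvature $K$ and area $A$. It is approached by $k-1$ equal disks. For every $l$, the Neumann hemisphere gives equality in Theorem 1(a), with $k=1+l(l+1)/2$.*

*(b) Fix $K\le0$, $A$ and the value $\alpha_k>0$. The supremum of $A\lambda_k$ in Theorem 1(b) tends to $2\alpha_k$ as $k\to\infty$.*

*(c) Theorem 1(c) is sharp in every class $\mathcal C(K,A)$.*

For the third eigenvalue we need the model function of [WW]. For $\mu\ge0$, let $R_\mu$ solve
$$R_\mu'=\frac{4\pi^2-R_\mu^2}{G_K}-\mu,\qquad R_\mu(0+)=2\pi.$$
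Let $\widehat R_\mu$ equal $R_\mu$ until it reaches $-2\pi$, and continue linearly with slope $-\mu$ afterwards.

**Theorem 3.** *Let $KA<4\pi$ and $\Lambda=\sup\{\lambda_3(\Omega;\alpha/L):\Omega\in\mathcal C(K,A)\}$.*

*(i) If $\alpha\le-4\pi$, then $\Lambda=(\alpha+4\pi)/A$.*

*(ii) If $\alpha>4\pi$, then $\Lambda$ is the unique root $\mu$ of $2\widehat R_\mu(A/2)+\alpha=0$. For $K=0$ this gives $A\Lambda=2\pi j_{0,1}^2+\alpha-4\pi$.*

*(iii) If $-4\pi<\alpha<-4\pi+KA$, then $\Lambda=\lambda_{1,\rm ang}[A,\alpha+2\pi]$ if and only if (1) holds. Otherwise $\Lambda$ is strictly smaller.*

The gap in (iii) is obtained by compactness and is not explicit. We do not prove Theorem 1(b) for variable curvature, nor Theorem 1(a) with $KA$ in place of $\int K_g$.

**Method.** For Theorem 1 we build trial functions from several holomorphic functions, bound their energy by a first-order system on the boundary, and count negative directions by a Toeplitz index. This is a matrix version of the conjugate-function argument of [HPS]. A scalar index count for the Pauli operator appears in [FFGKS]. A unitary boundary monodromy whose total phase measures area is also central in [TW1, TW2]. The computation in Section 3.3 is modelled on the ladder identities of [GK].

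## 2. A counting lemma on the circle

Let $\mathbb D$ be the unit disk and $P=-i\partial_\theta$. We use the Gohberg–Krein theorem [BS]: if $\mathsf a$ is a continuous invertible matrix function on the circle, then the Toeplitz operator with symbol $\mathsf a$ on the Hardy space $H^2(\mathbb C^N)$ is Fredholm of index $-\operatorname{wind}\det\mathsf a$.

**Lemma 4.** *Let $M,W,E$ be smooth $N\times N$ matrix functions on the circle, with $M$ positive definite, $W$ Hermitian and $\det E=1$. Put*
$$q(w)=\int_0^{2\pi}\big(\operatorname{Re}w^*MPw+w^*Ww\big)\,d\theta,\qquad\Phi=-\frac1{2\pi}\int_0^{2\pi}\operatorname{tr}(M^{-1}W)\,d\theta.$$
*There is a complex vector space of dimension at least $\Phi$, consisting of holomorphic maps $h\in C^\infty(\overline{\mathbb D},\mathbb C^N)$, on which $q(Eh)$ is negative definite.*

*Proof.* We have $q(w)=\int w^*\mathcal Lw$ with $\mathcal L=MP-\frac i2M'+W$. Solve $\mathcal LY=0$ on $\mathbb R$, that is,
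$$Y'=\big(-\tfrac12M^{-1}M'-iM^{-1}W\big)Y,\qquad Y(0)=M(0)^{-1/2}.$$
Differentiation shows that $Y^*MY=I$. Hence $Y(\theta+2\pi)=Y(\theta)V$ with $V$ unitary. After multiplying $Y$ on the right by a constant unitary matrix, we may assume that $V=e^{2\pi iT}$, where $T$ is diagonal with entries in $(0,1]$.

The matrix $Z=Ye^{-i\theta T}$ is periodic, and $\mathcal L(Zv)=MZ(P-T)v$. Therefore
$$q(Zv)=\int v^*(P-T)v\,d\theta.$$
This is negative whenever $v\ne0$ has only nonpositive Fourier modes.

By Liouville's formula, $\arg\det Y$ increases by $2\pi\Phi$ over one period. So $\operatorname{wind}\det Z=\Phi-\operatorname{tr}T$. The Toeplitz operator with symbol $e^{-i\theta}Z^{-1}E$ thus has index $N+\Phi-\operatorname{tr}T\ge\Phi$.

Its kernel consists of the $h\in H^2$ for which $v=Z^{-1}Eh$ has only nonpositive modes. Since $h=E^{-1}Zv$ and $E^{-1}Z$ is smooth, the positive Fourier coefficients of such an $h$ decay rapidly. Hence $h$ is smooth, and the kernel is the required space. ∎

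## 3. Proof of Theorem 1(a) and (c)

### 3.1. Reduction

In cases (a), (b), (c) respectively, consider the following pairs $(\mu,\Gamma)$:
$$\mu=l(l+1)K,\ \ \Gamma=\tfrac{l(l+1)}2\textstyle\int K_g;\qquad\mu>0,\ \ \Gamma=\mu A/2;\qquad\mu\le0,\ \ \Gamma=\mu A.$$
We must show that $\alpha_k\le\Gamma$ implies $\lambda_k\le\mu$. It suffices to prove, for smooth $\Omega$ and $\beta$, that
$$\#\{j:\lambda_j<\mu\}\ge\frac{\Gamma-\alpha}{2\pi}.\tag{3}$$

Indeed, a Lipschitz boundary is a Lipschitz graph over a smooth curve, in the flow coordinates of a transversal vector field. Mollify the graph and push it slightly inward. This gives smooth disks $\Omega_n\subset\Omega$ and uniformly bi-Lipschitz maps $\overline\Omega\to\overline{\Omega}_n$ that are eventually the identity on each compact subset of $\Omega$. The corresponding numbers $\Gamma_n$ tend to $\Gamma$.

Choose smooth $\beta_n$ so that the pulled-back densities of $\beta_n\,ds$ tend to $\beta$ in $L^2(\partial\Omega)$. After subtracting constants tending to zero, we have $\int\beta_n+2\pi(k-1)<\Gamma_n$. Then (3) gives $\lambda_k(\Omega_n;\beta_n)<\mu$. The trace map $H^1(\Omega)\to L^4(\partial\Omega)$ is compact, so the pullbacks of the first $k$ normalized eigenfunctions are bounded in $H^1(\Omega)$. Their weak limits are orthonormal, and by lower semicontinuity the Rayleigh quotient is at most $\mu$ on their span.

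In the smooth case, uniformization identifies $\overline\Omega$ with $(\overline{\mathbb D},\rho|dz|^2)$. The left side of (3) is the negative index of
$$Q(u)=\int_{\mathbb D}\big(|\nabla u|^2-\mu\rho|u|^2\big)+\int_0^{2\pi}b|u|^2\,d\theta,\qquad\int b\,d\theta=\alpha,$$
on complex-valued functions.

Write $\partial=\partial_z$, so that $\Delta=4\partial\bar\partial$. On the circle, $\partial_r=z\partial+\bar z\bar\partial$ and $P=z\partial-\bar z\bar\partial$. Stokes' theorem gives $\int_{\mathbb D}|\nabla u|^2=4\int_{\mathbb D}|\partial u|^2-\int\bar uPu\,d\theta$. Hence, for a smooth real function $S$,
$$\partial\bar\partial S\ge|\partial u|^2-\frac\mu4\rho|u|^2\quad\Longrightarrow\quad Q(u)\le\int_0^{2\pi}\big(\partial_rS-\operatorname{Re}\bar uPu+b|u|^2\big)\,d\theta.\tag{4}$$

In each case below, $u$ depends linearly on a holomorphic map $h$, and $Q(u)\le q(Eh)$. The map $h\mapsto u$ is then injective on the space given by Lemma 4. So $Q$ has negative index at least $\Phi$.

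### 3.2. Case (c)

Let $\omega\,d\theta$ be the average of harmonic measure against $\rho$, so that $\int\omega\,d\theta=A$. For holomorphic $h$, subharmonicity gives $\int_{\mathbb D}\rho|h|^2\le\int\omega|h|^2d\theta$. As $\mu\le0$,
$$Q(h)\le\int\big(\bar hPh+(b-\mu\omega)|h|^2\big)\,d\theta.$$
Lemma 4 with $N=1$ gives (3).

### 3.3. Case (a)

Choose $\phi\in C^\infty(\overline{\mathbb D})$ with $\bar\partial\phi=\rho$. For holomorphic $h=(h_0,\dots,h_l)$ put
$$w_j=\sum_{i=j}^l\frac{\phi^{i-j}}{(i-j)!}h_i,\qquad w_{l+1}=0,\qquad u=w_0.$$
Then $\bar\partial w_j=\rho w_{j+1}$, and $w=Eh$ with $\det E=1$.

Set $n_j=\rho^j|w_j|^2$ and $D_jf=\rho^{-j}\partial(\rho^jf)$. Since $\partial\bar\partial\log\rho=-K_g\rho/2$, we have
$$\bar\partial D_j=D_j\bar\partial-\tfrac j2K_g\rho,\qquad D_j\bar\partial w_j=\rho D_{j+1}w_{j+1}.$$
The product rule now gives
$$\partial\bar\partial n_j=\rho^j|D_jw_j|^2+\rho n_{j+1}-\tfrac j2K_g\rho n_j+2\rho^{j+1}\operatorname{Re}(\bar w_jD_{j+1}w_{j+1}).\tag{5}$$

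Let $\nu_j=(\mu-j(j+1)K)/4$. Then $\nu_j>0$ for $j<l$, and $\nu_l=0$. Define $\gamma_0=1$, $\gamma_{j+1}=\gamma_j/\nu_j$ for $j<l$, and $S=\sum_{j=0}^l\gamma_jn_j$. Sum (5) with these weights and complete squares, using $\nu_{j-1}-\nu_j=jK/2$. The result is
$$\begin{aligned}\partial\bar\partial S={}&|\partial u|^2-\frac\mu4\rho|u|^2+\sum_{j=0}^{l-1}\gamma_{j+1}\rho^{j+1}|D_{j+1}w_{j+1}+\nu_jw_j|^2\\&+\frac{(K-K_g)\rho}2\sum_{j=1}^lj\gamma_jn_j.\end{aligned}$$
Thus (4) applies. On the circle, $\partial_r=P+2\bar z\bar\partial$, so
$$\partial_rn_j=2\rho^j\operatorname{Re}\bar w_jPw_j+j(\partial_r\log\rho)n_j+4\rho^{j+1}\operatorname{Re}(\bar z\bar w_jw_{j+1}).$$
The boundary integral in (4) is therefore $q(w)$, where $M$ and the diagonal of $W$ are given by
$$M=\operatorname{diag}(1,2\gamma_1\rho,\dots,2\gamma_l\rho^l),\qquad W_{00}=b,\qquad W_{jj}=j\gamma_j\rho^j\partial_r\log\rho\quad(j\ge1).$$
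The off-diagonal entries of $W$ do not affect $\operatorname{tr}(M^{-1}W)$. Since $\frac12\int\partial_r\log\rho\,d\theta=-\int_\Omega K_g\,dA$, we obtain
$$\int\operatorname{tr}(M^{-1}W)\,d\theta=\alpha-\frac{l(l+1)}2\int_\Omega K_g\,dA.$$
Lemma 4 gives (3). ∎

## 4. Proof of Theorem 1(b)

For $K\le0$ the numbers $\nu_j$ never vanish, so we need infinitely many components. Fix $\mu>0$ and put $\nu=\mu/4$.

**Lemma 5.** *Suppose $\rho|dz|^2$ has constant curvature $K\le0$. There are smooth maps on $\overline{\mathbb D}$, namely a row vector $\psi\in\ell^2$, a holomorphic column vector $\xi\in\ell^2$, and a bounded, positive, boundedly invertible operator $H$ on $\ell^2$, such that*
$$\partial\bar\partial\psi=-\nu\rho\psi,\qquad\psi\xi=1,\qquad\partial H=\psi^*\partial\psi,\qquad H\xi=\psi^*.\tag{6}$$

*Proof.* Put $c=K/4$. The identities (6) are preserved by pullback under the holomorphic developing map. So we may work on the model $\{1+c|z|^2>0\}$, with $\rho=(1+c|z|^2)^{-2}$.

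*Step 1: construction of $\psi$ and $\xi$.* For $m\ge0$, let $F_m$ be the power series solution of
$$xF''+(m+1)F'+\nu(1+cx)^{-2}F=0,\qquad F(0)=1.\tag{7}$$
Write $\nu(1+cx)^{-2}=\sum v_ix^i$, where $v_i\ge0$. The coefficients of $F_m$ satisfy $(n+1)(n+m+1)f_{n+1}=-\sum_{i\le n}v_if_{n-i}$. Comparison with the recursion $(n+1)g_{n+1}=\sum_{i\le n}v_ig_{n-i}$ gives
$$|F_m(x)|\le\exp\frac{\nu|x|}{1+c|x|}\qquad(x\in\mathbb C,\ |cx|<1),$$
uniformly in $m$.

Let $\nu_m=\nu-m(m+1)c>0$, $a_0=1$ and $a_{m+1}=a_m\sqrt{\nu_m}/(m+1)$. Define
$$\psi_m=a_m\bar z^mF_m(|z|^2),\qquad\xi_m=a_mz^m.$$
Since $a_{m+1}/a_m\to\sqrt{|c|}$, both $\psi$ and $\xi$ are smooth $\ell^2$-valued maps. Equation (7) says that $\partial\bar\partial\psi=-\nu\rho\psi$.

*Step 2: $\psi\xi=1$.* Let $J=(1+cx)F_m'+mcF_m$. By (7),
$$xJ'+(m+1)J=(m+1)c\,(xF_m'+mF_m)-\frac{\nu F_m}{1+cx}.$$
Differentiating and using (7) again gives $xJ''+(m+2)J'=-\nu(1+cx)^{-2}J$. Also $J(0)=-\nu_m/(m+1)$. Hence $J=-\frac{\nu_m}{m+1}F_{m+1}$.

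For $T_m=a_m^2x^mF_m$, this identity becomes
$$x(1+cx)T_m'=mT_m-(m+1)T_{m+1}.$$
The sum over $m$ telescopes to zero. So $\psi\xi=\sum T_m(|z|^2)$ is constant, and it equals $1$ at the origin.

*Step 3: construction of $H$.* The operator
$$\bar\partial(\psi^*\partial\psi)=(\partial\psi)^*\partial\psi-\nu\rho\,\psi^*\psi\tag{8}$$
is self-adjoint. Hence the Hermitian one-form $\psi^*\partial\psi\,dz+(\partial\psi)^*\psi\,d\bar z$ is closed. Let $H$ be its primitive with $H(0)=I$.

By Step 2, $\bar\partial(H\xi-\psi^*)=(\partial\psi)^*(\psi\xi-1)=0$. The $m$-th component of $H\xi-\psi^*$ is thus holomorphic. It is multiplied by $e^{imt}$ under $z\mapsto e^{it}z$, so it is a constant multiple of $z^m$. On the other hand, the $m$-th row of $H-I$ has norm $O(|z|^{m+1})$, and $\xi_m-\bar\psi_m=O(|z|^{m+2})$. The constant is therefore zero, and $H\xi=\psi^*$.

*Step 4: positivity.* We now have $\partial H=H\xi\,\partial\psi$. Along a ray $t\mapsto tz$ this gives $\dot H=HB+B^*H$, with the bounded operator $B=z\,(\xi\,\partial\psi)(tz)$. Let $X$ be the invertible solution of $\dot X=XB$, $X(0)=I$. By uniqueness, $H=X^*X$. ∎

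*Proof of Theorem 1(b).* By (6), $\psi=\xi^*H$ and $\xi^*H\xi=1$. The Cauchy–Schwarz inequality for $H$ gives $\psi^*\psi\le H$.

Let $h$ be holomorphic with values in the coordinate subspace $\mathbb C^N\subset\ell^2$. Put $u=\psi h$ and $S=h^*Hh$. By (6) and (8),
$$\partial\bar\partial S=|\partial u|^2-\nu\rho|u|^2+h'^*(H-\psi^*\psi)h',$$
so (4) applies. On the circle, $\partial_rh=Ph$, and
$$\partial_rS=2\operatorname{Re}h^*HPh+2\operatorname{Re}\big(\bar u\,z(\partial\psi)h\big),\qquad Pu=\psi Ph+(z\partial\psi-\bar z\bar\partial\psi)h.$$
Hence $Q(u)\le q(h)$, where the coefficients of $q$ are the compressions $M_N,W_N$ to $\mathbb C^N$ of
$$M=2H-\psi^*\psi,\qquad W=\tfrac12\big(\psi^*\partial_r\psi+(\partial_r\psi)^*\psi\big)+b\,\psi^*\psi.$$

Here $M\ge H$ is uniformly positive, and $M\xi=\psi^*$. Let $\xi_N$ be the $M$-orthogonal projection of $\xi$ onto $\mathbb C^N$. It equals $M_N^{-1}$ applied to the truncation of $\psi^*$. Therefore
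$$\operatorname{tr}(M_N^{-1}W_N)=\operatorname{Re}\big((\partial_r\psi)\xi_N\big)+b\,\psi\xi_N.$$
As $N\to\infty$, $\xi_N\to\xi$ uniformly on the circle.

Now $(\bar\partial\psi)\xi=\bar\partial(\psi\xi)=0$, while $\chi=(\partial\psi)\xi$ satisfies $\bar\partial\chi=-\nu\rho$. By Stokes' theorem,
$$\int(\partial_r\psi)\xi\,d\theta=\int z\chi\,d\theta=2\int_{\mathbb D}\bar\partial\chi=-\frac{\mu A}2.$$
Thus $\int\operatorname{tr}(M_N^{-1}W_N)\,d\theta\to\alpha-\mu A/2$. Apply Lemma 4 for each $N$ and let $N\to\infty$ to obtain (3). The endpoint $\alpha_k=0$ is covered by (c). ∎

## 5. Sharpness

We use the following facts about model disks, from [WW, §§3.2–3.3, Lemma 4.2 and §5.1].

**(M1)** If $Kx<2\pi$ and $|a|\le2\pi$, then $\lambda_2[x,a]$ is the root $\mu\ge0$ of $\widehat R_\mu(x)=-a$. For $Kx<4\pi$ and $|a|\le 2\pi$, that root is $\lambda_{1,\rm ang}[x,a]$.

**(M2)** For $x>0$, $\widehat R_\mu(x)$ is continuous in $\mu$ and strictly decreases to $-\infty$. Also $R_0=2\pi$, $R_\mu(x)=2\pi-\mu x/2+O(x^2)$, and $R_{2K}(x)=2\pi-Kx$ for $K>0$.

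**(M3)** If $\mu\ge\max(2K,0)$, then $\widehat R_\mu$ is concave in $x$. If $0<\mu<2K$, then $\widehat R_\mu=R_\mu$ is strictly convex.

Call a smooth rotationally symmetric disk *admissible* if $K_g\le K$, $K_g=K$ near the boundary, and the boundary is strictly convex.

**Lemma 6.** *Let $D$ be admissible and $n\ge1$. There are $\Omega_\varepsilon\in\mathcal C(K,n|D|)$, of constant curvature if $D$ is, such that*
$$\liminf_{\varepsilon\to0}\lambda_{n+1}\Big(\Omega_\varepsilon;\frac\alpha{|\partial\Omega_\varepsilon|}\Big)\ge\lambda_2\Big(D;\frac\alpha{n|\partial D|}\Big).$$

*Proof.* Take $n$ copies of $D$. Cut off small segments along geodesic chords of length $\varepsilon$, and glue the copies along these chords into a chain. Enlarge the radius by $o(1)$ to restore the area. The metric is smooth across the chords, the boundary is Lipschitz, and the perimeter tends to $n|\partial D|$.

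Dropping continuity across the chords can only lower the eigenvalues. Each piece is the image of $D$ under a map whose bi-Lipschitz constant tends to $1$. Its Robin coefficient, which is zero on the chords, tends in $L^2(\partial D)$ to $\alpha/(n|\partial D|)$. So the spectrum of each piece tends to that of $D$. ∎

The next lemma places area in a conformally thin collar.

**Lemma 7.** *Let $0<x_0<m$, $Kx_0<2\pi$ and $a,\mu\in\mathbb R$. If $\lambda_2[x_0,a-\mu(m-x_0)]>\mu$, then some admissible disk $D$ of area $m$ satisfies $\lambda_2(D;a/|\partial D|)\ge\mu$.*

*Proof.* Choose a smooth convex function $\eta$ that is zero on $[0,x_0]$, positive on $(x_0,m]$, and affine near $m$. Put $G=G_K+T\eta$ and use the metric
$$G^{-1}dx^2+G\,dy^2,\qquad0<x\le m,\quad y\in\mathbb R/\mathbb Z.$$
Its curvature is $-G''/2\le K$. For large $T$ it defines an admissible disk $D$ of area $m$ that contains $D_K(x_0)$. Moreover $\varepsilon=\int_{x_0}^mdx/G\to0$ as $T\to\infty$.

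Let $\mathcal E$ be the Dirichlet energy of $u$ on the collar $x>x_0$, and put $\|u\|_x^2=\int|u(x,y)|^2dy$. For $x\ge x_0$, Cauchy–Schwarz gives $\big|\|u\|_x-\|u\|_{x_0}\big|\le\sqrt{\varepsilon\mathcal E}$. Hence $\|u\|_x^2=\|u\|_{x_0}^2+O(\sqrt\varepsilon)(\mathcal E+\|u\|_{x_0}^2)$. For small $\varepsilon$ it follows that
$$\begin{aligned}&\int_D(|\nabla u|^2-\mu|u|^2)+a\|u\|_m^2\\&\qquad\ge\int_{D_K(x_0)}(|\nabla u|^2-\mu|u|^2)+\big(a-\mu(m-x_0)-C\sqrt\varepsilon\big)\|u\|_{x_0}^2.\end{aligned}$$
By hypothesis, the right side has negative index at most one when $\varepsilon$ is small. ∎

*Proof of Theorem 2.* Put $n=k-1$.

(a) By (M1) and (M2), $\lambda_2[A/n,-2\pi+KA/n]=2K$. Apply Lemma 6. The hemisphere has total curvature $2\pi$, and its Neumann eigenvalues are $j(j+1)K$ with multiplicity $j+1$. This gives the stated equality.

(b) Fix $0<\mu<2\alpha_k/A$. For large $n$,
$$R_\mu(A/n)+\frac\alpha n=\frac{\alpha_k-\mu A/2}n+O(n^{-2})>0.$$
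So $\lambda_2[A/n,\alpha/n]>\mu$, and Lemma 6 applies.

(c) Let $\mu<\alpha_k/A\le0$, $m=A/n$ and $a=\alpha/n$. For small $x_0$ we have $a-\mu(m-x_0)>-2\pi$. Hence $\lambda_2[x_0,a-\mu(m-x_0)]\ge0>\mu$. Apply Lemmas 7 and 6. ∎

## 6. The third eigenvalue

Theorem 3(i) is the case $k=3$ of Theorems 1(c) and 2(c). For the other parts we recall the trial functions of [WW, Proposition 2.4, §3.2, Proposition 4.1 and Lemma 4.3]. They are defined for every $\alpha>-4\pi$.

**Trial functions.** For distinct $a,b\in\Omega$, let $t$ be the difference of the Green functions with poles $a$ and $b$. Let $y\in\mathbb R/\mathbb Z$ be its harmonic conjugate. The Jordan domains $\Omega_a=\{t>0\}$ and $\Omega_b=\{t<0\}$ are separated by an arc, and their areas satisfy $m_a+m_b=A$. The function $w=e^{-2\pi t+2\pi iy}$ maps them conformally onto the inside and the outside of the unit circle.

Write the metric as $p^2(dt^2+dy^2)$ and put $G=\int p^2dy$. The trial function is $U=f(t)e^{2\pi iy}$. Here $0<f\in H^1(\mathbb R)$, $f(0)=1$, and for some $\kappa>0$,
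$$-f''+4\pi^2f=\kappa Gf\quad(t\ne0),\qquad f'(0+)-f'(0-)=\alpha.$$
The Robin form of $U$, with $\beta=\alpha/L$, equals $\kappa\|U\|^2_{L^2(\Omega)}$.

On $\Omega_a$, regard $G$ and $r_a=-f'/f$ as functions of the area $x$ enclosed by a level curve of $t$. Then $dx/dt=-G$, and
$$G\ge\Big(\int p\,dy\Big)^2\ge G_K,\qquad r_a'=\frac{4\pi^2-r_a^2}G-\kappa,\qquad r_a(0+)=2\pi,\qquad r_a\le\widehat R_\kappa.\tag{9}$$
The same holds for $r_b=f'/f$ on $\Omega_b$. Thus
$$-\alpha=r_a(m_a)+r_b(m_b)\le\widehat R_\kappa(m_a)+\widehat R_\kappa(m_b).\tag{10}$$
There is also a *one-pole* case, with $b\in\partial\Omega$, $m_b=0$ and $r_b(0)=2\pi$. Then (9) and (10) still hold, and the Robin form of $U$ is $\kappa\|U\|^2-2\pi$.

**Orthogonality.** Let $\mathfrak m$ be a nonzero finite positive measure on $\overline\Omega$ without atoms. Let $\varphi_1>0$ and $\varphi_2$ be real functions in $L^2(\mathfrak m)$. Then some two-pole or one-pole $U$ is orthogonal to both in $L^2(\mathfrak m)$.

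This is [WW, Theorem 3.4], stated there for area measure and Robin eigenfunctions. The proof in [WW, §6] applies unchanged. Their normalized functions $U_{a,b}(z)$ are uniformly bounded, and they are continuous in $(a,b)\in\overline\Omega^2$ whenever $z\in\overline\Omega\setminus\{a,b\}$. So $\int U_{a,b}\varphi_i\,d\mathfrak m$ is continuous by dominated convergence. The symmetry and boundary factorization required by their degree theorem hold pointwise in $z$. The collapsed cases give nonzero constants, which $\varphi_1>0$ excludes.

### Proof of Theorem 3(ii)

Let $\mu_*$ be the root. By (M2), $\mu_*>\max(2K,0)$. Choose $U$ orthogonal to the first two Robin eigenfunctions, so that $\lambda_3\le\kappa$. If $\kappa>\mu_*$, then (10) and concavity give $-\alpha\le2\widehat R_\kappa(A/2)<-\alpha$, which is impossible. Hence $\Lambda\le\mu_*$. This half is implicit in [WW].

For the converse, $\alpha>4\pi$ implies that $R_{\mu_*}$ reaches $-2\pi$ at some $x_0<A/2$. By (M1) and the definition of $\widehat R$,
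$$\lambda_2[x_0,2\pi]=\mu_*,\qquad\frac\alpha2-\mu_*\Big(\frac A2-x_0\Big)=2\pi.$$
So the hypothesis of Lemma 7 holds for every $\mu<\mu_*$, with $m=A/2$ and $a=\alpha/2$. Lemma 6 with $n=2$ gives $\Lambda\ge\mu_*$.

For $K=0$, $R_\mu(x)=2\pi sJ_1'(s)/J_1(s)$ with $s=\sqrt{\mu x/\pi}$. Since $sJ_1'+J_1=sJ_0$, we get $\mu_*x_0=\pi j_{0,1}^2$, and the stated formula follows. ∎

### Proof of Theorem 3(iii)

The upper bound and the sufficiency of (1) are in [WW]. Put $\mu=\lambda_{1,\rm ang}[A,\alpha+2\pi]$ and $R=-\alpha-2\pi$. Then $0<\mu<2K$ and $R_\mu(A)=R$. Suppose that $\Omega_n\in\mathcal C(K,A)$ and
$$\mu_n=\lambda_3(\Omega_n;\alpha/L_n)\longrightarrow\mu.$$
We prove (1). We often omit the index $n$.

*Step 1: an approximate eigenfunction.* Since $\alpha<0$, the measure $\mathfrak m=\mu_n\,dA+|\alpha|\,ds/L$ is positive. The form
$$Q_n(v)=\int|\nabla v|^2-\int|v|^2d\mathfrak m$$
has negative index at most two. Let $1$ and $\varphi$ be the first two eigenfunctions of the Dirichlet integral relative to $\mathfrak m$. Then $Q_n\ge0$ on their orthogonal complement. Choose $U$ in that complement. Projection onto the complement does not increase the Dirichlet integral, so Cauchy–Schwarz gives
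$$|Q_n(U,v)|^2\le Q_n(U)\int|\nabla v|^2\qquad(v\in H^1(\Omega_n)).\tag{11}$$

By (10) and (M2), $\kappa<2K$. Convexity then gives
$$-\alpha=r_a(m_a)+r_b(m_b)\le R_\kappa(m_a)+R_\kappa(m_b)\le2\pi+R_\kappa(A),\tag{12}$$
and so $\kappa\le\mu$.

The functions $U$ are uniformly bounded. Indeed $r_a,r_b\le2\pi$, so $r_a(m_a)>-2\pi$. By (9), $r_a$ cannot return once it falls below $-2\pi$. Hence $|r_a|\le2\pi$, and $r_a\ge2\pi-\kappa x>0$ for $x\le\pi/K$. It follows that
$$\log f=-\int_x^{m_a}\frac{r_a}G\le2\pi\int_{\pi/K}^{\max(A,\pi/K)}\frac{1}{G_K}.$$
The same bound holds on $\Omega_b$.

In the one-pole case we would have $0\le Q_n(U)\le o(1)-2\pi$. So for large $n$ there are two poles, and $0\le Q_n(U)=(\kappa-\mu_n)\|U\|^2$. Therefore $\kappa\to\mu$ and $Q_n(U)\to0$.

*Step 2: one piece converges to the cap.* Both inequalities in (12) become equalities in the limit. By strict convexity, after exchanging the poles if necessary, $m_b\to0$ and $m_a\to A$. Also $d=R_\kappa-r_a\ge0$ satisfies $d(m_a)\to0$, so $r_a(m_a)\to R$. Subtracting the Riccati equations gives
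$$d'+\frac{4\pi}{G_K}d\ge(4\pi^2-R_\kappa^2)\Big(\frac1{G_K}-\frac1G\Big).$$
On $[\varepsilon,A]$ the factor $4\pi^2-R_\kappa^2$ is bounded below by a positive constant. Hence $\int_\varepsilon^{m_a}(1/G_K-1/G)\to0$ for each $\varepsilon>0$.

Thus $t(x)=\int_x^{m_a}1/G$ converges to $\int_x^A1/G_K$. The inverse functions converge pointwise to the area function $x_0(t)$ of $D_K(A)$. The metric of this cap is $p_0^2(dt^2+dy^2)$, with $p_0^2=G_K(x_0(t))$. By (9), $\liminf\int p\,dy\ge p_0(t)$. Fatou's lemma yields
$$\iint_{t>0}(p-p_0)^2=m_a+A-2\iint_{t>0}pp_0\longrightarrow0.$$
So $p^2$ and its circular mean $G$ both tend to $p_0^2$ in $L^1(\{t>0\})$. On $\{t<0\}$ both tend to zero in $L^1$.

*Step 3: the boundary measure.* Consider test functions $v$ that are given by fixed smooth functions of $w$ on each side. Integrate by parts on the two sides. By (11) and Step 2,
$$r_a(m_a)\int_{t=0+}U\bar v\,dy+r_b(m_b)\int_{t=0-}U\bar v\,dy-\frac{|\alpha|}L\int_{\partial\Omega}U\bar v\,ds\longrightarrow0.\tag{13}$$

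The interface between $\Omega_a$ and $\Omega_b$ corresponds to an arc $I_n$ of $|w|=1$. Rotate so that $I_n$ is centred at $1$. Suppose that, along a subsequence, $I_n$ contains a fixed arc. Take $v=\chi e^{2\pi iy}$, where $\chi\ge0$ is a small bump around $w=1$. Then $v$ vanishes on $\partial\Omega$, and (13) gives $-\alpha\int_{t=0}\chi\,dy=0$, which is false. So $I_n$ shrinks to the point $1$.

Any $v\in C^\infty(\overline{\mathbb D})$ that vanishes near $1$ can now be extended by zero to $\Omega_b$. Let $\sigma_n$ be the image under $w$ of the measure $|\alpha|\,ds/L$ on $\partial\Omega\cap\partial\Omega_a$. By (13),
$$\int\chi\,d\sigma_n\longrightarrow R\int\chi\,dy\qquad\text{for smooth }\chi\text{ vanishing near }1.\tag{14}$$
Since $\sigma_n\ge0$, we get $R\ge0$. This is the first condition in (1).

*Step 4: the radial condition.* For $v$ vanishing near $1$ as above, Step 2 and (14) give
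$$Q_n(v)\longrightarrow\int_{D_K(A)}(|\nabla v|^2-\mu|v|^2)-R\int_{t=0}|v|^2dy.$$
Suppose that $\lambda_{2,\rm rad}[A,\alpha+2\pi]<\mu$. Then the limiting form is negative definite on a two-dimensional space. Points have zero capacity, so we may choose this space to consist of smooth functions vanishing on a fixed neighbourhood $B$ of $1$.

Choose a smooth $0\le\zeta\le1$ on $\overline{\mathbb D}$ that is supported in $B$, equals $1$ near $1$, and satisfies $\int|\nabla\zeta|^2<1$. Extend it by $1$ to $\Omega_b$. By (14),
$$Q_n(\zeta)\le1-|\alpha|+\int(1-\zeta^2)\,d\sigma_n\le1-|\alpha|+R+o(1)=1-2\pi+o(1)<0.$$
The support of $\zeta$ is disjoint from those of the previous functions. So $Q_n$ has three negative directions for large $n$, contradicting Step 1. This proves the second condition in (1). ∎
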